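\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[Arc algebras and Poincar\'e duality]{2-block Springer fibers:\\
arc algebras and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stroppel and Webster realized the generalized arc algebra and its
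quasi-hereditary cover as twisted convolution algebras on a 2-block Springer
fiber. We give a short proof of their theorem for all block sizes.

The product of the arc algebra is linear over the tautological Chern classes,
and Poincar\'e duality turns this linearity into a convolution formula. The
argument also shows that the twisting class is unique. The geometry it needs is
derived from the definitions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Khovanov's arc algebra \cite{Kho02} is defined by cutting and regluing planar
circles. So are its generalization $\cH$ and the quasi-hereditary cover $\cK$
of the latter \cite{ChK14,Str09,BS11a}, which describes a block of parabolic
category $\mathcal O$ \cite{Str09,BS11b}. Stroppel and Webster \cite{SW12}
found these algebras in the geometry of the Springer fiber $Y$ of a nilpotent
with Jordan blocks of sizes $n-k$ and $k$.

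They consider the closures $\cY_w$ of the attracting cells of a $\C^*$-action
on $Y$, among which are the irreducible components, and the graded space
\[
 \tilde H^\bullet=\bigoplus_{u,v}H^\bullet(\cY_u\cap\cY_v)\langle d(u,v)\rangle .
\]
Let $H^\bullet\subseteq\tilde H^\bullet$ be the sum over pairs of components. A
family $f$ of cohomology classes on the triple intersections gives a
convolution product $*_f$ on both spaces, and tautological Chern classes give a
linear map $\Psi\colon\cK\to\tilde H^\bullet$. The following is their main
result \cite[Introduction and \S4.2]{SW12}, with uniqueness added.

\begin{theorem*}
There is exactly one $f$ for which $\Psi\colon\cK\to(\tilde H^\bullet,*_f)$ is
an isomorphism of algebras. This isomorphism is graded and restricts to an
isomorphism $\cH\cong H^\bullet$.
\end{theorem*}

The proof in \cite{SW12} attaches a variety to every intermediate diagram in a
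product. It matches each surgery with a pullback or push-forward, changes
orientations to repair the signs, and contracts the resulting zigzag by the
excess intersection formula. It rests on Fung's description of the components
\cite{Fun03} and on a description of intersections by flags indexed by posets.
The closest later works known to us are Wilbert's thesis \cite{Wil13} and the
odd analogue of Eberhardt, Naisse and Wilbert \cite{ENW21}. They use products
of spheres or circles, and again realize surgeries by pullbacks and
push-forwards.

We do not realize any surgery geometrically. If $T\subseteq B$ are compact
oriented manifolds, every $H^\bullet(B)$-linear map
$H^\bullet(T)\to H^\bullet(B)$ is a push-forward twisted by a unique class on
$T$. It is therefore enough to know that the arc algebra product is linear over
a polynomial ring, which can be read off from its definition. The intermediate
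varieties, the sign corrections and the excess bundles are not needed.

Several ingredients are borrowed. The coordinates in Section~\ref{sec:geom} are
a form of the diffeomorphism of Cautis and Kamnitzer \cite[\S2]{CK08}, written
with the elementary loops familiar from \cite{PS86}. For components, the
description by diagonals in Proposition~\ref{stable} was conjectured by
Khovanov \cite{Kho04} when $n=2k$ and proved in \cite{Weh09,RT11,Rus11}; the
equations in its proof go back to \cite{Fun03,SW12}. We prove all of this
directly. The linearity in Section~\ref{sec:arc} underlies the known
descriptions of the center \cite{Kho04,Str09}. Writing surgeries as
multiplication by polynomials follows \cite{ES16}, and cyclic module structures
are used to control Floer products in \cite{AS16}. To handle empty triple
intersections we use the deformation $X^2=t^2$ from link homology
\cite{Lee05,Kho06}. The duality argument, itself a standard fact about
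Frobenius algebras, is in Section~\ref{sec:conv}. Beyond textbook material, we
assume only that the surgery rules define a graded algebra.

\section*{Preliminaries}

Cohomology has complex coefficients, and $\langle d\rangle$ raises degrees by
$d$. Fix $0\le 2k\le n$. Let $V$ have basis $p_1,\dots,p_{n-k},q_1,\dots,q_k$,
and put $Np_i=p_{i-1}$, $Nq_i=q_{i-1}$, where $p_0=q_0=0$. The {\bf Springer
fiber} $Y$ consists of the complete flags $F_\bullet$ in $V$ with
$NF_i\subseteq F_{i-1}$. An element $s\in\C^*$ acts on it through
$p_i\mapsto s^{-1}p_i$, $q_i\mapsto sq_i$.

A {\bf weight} $w$ is a word with $n-k$ letters $\up$ and $k$ letters $\dn$.
Let $a_i$ and $b_i$ count the $\up$'s and the $\dn$'s among its first $i$
letters. The spaces $\langle p_1,\dots,p_{a_i},q_1,\dots,q_{b_i}\rangle$ form a
fixed flag. We write $\cY^0_w$ for the set of points of $Y$ tending to this
flag as $s\to\infty$. Its closure is the {\bf stable manifold} $\cY_w$.

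The {\bf cup diagram} $\m(w)$ is obtained by reading $\dn$ as an opening and
$\up$ as a closing bracket. Each matched pair $i<j$ is joined by a cup $(i,j)$;
here $j-i$ is odd. Each unmatched letter gets a ray, labeled by that letter.
From left to right the rays read $\up\cdots\up\dn\cdots\dn$. We call $w$ {\bf
standard} if $\m(w)$ has $k$ cups. By the bracket rule, the heights
$e_i=b_i-a_i$ satisfy
\begin{equation}\label{heights}
\begin{aligned}
 e_{i-1}=e_j&=\min(e_{i-1},\dots,e_j) &&\text{for a cup }(i,j),\\
 e_i&=\min(e_0,\dots,e_i) &&\text{for an $\up$-ray at }i,\\
 e_i&=\min(e_i,\dots,e_n) &&\text{for a $\dn$-ray at }i.
\end{aligned}
\end{equation}
Finally, the {\bf sign} of a letter in position $i$ is $(-1)^{i+1}$ for $\up$
and $(-1)^i$ for $\dn$.

\section{Stable manifolds and their intersections}\label{sec:geom}

\subsection{Coordinates}
Let $p,q$ be an orthonormal basis of $\C^2$ and let $L_0=\C[z]^2$. By a {\bf
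lattice} we mean a $\C[z]$-submodule of $\C[z^{\pm1}]^2$ containing $L_0$ with
finite codimension. Let $Z_n$ be the variety of chains of lattices
$L_0\subset L_1\subset\dots\subset L_n$ with one-dimensional quotients. The map
$Z_i\to Z_{i-1}$ is a $\CP^1$-bundle with fiber $\CP(z^{-1}L_{i-1}/L_{i-1})$.

Identify $p_i,q_i$ with $z^{-i}p,z^{-i}q$ modulo $L_0$, so that $N=z$. Then
$F_i=L_i/L_0$ identifies $Y$ with the subvariety of $Z_n$ where $L_n/L_0=V$.
We write $L_\bullet(w)$ for the fixed flag of a weight $w$.

For a line $\ell\subset\C^2$, let $g(\ell)\in GL_2(\C[z^{\pm1}])$ act by
$z^{-1}$ on $\ell$ and by $1$ on $\ell^\perp$. Then
\begin{equation}\label{cancel}
 g(\ell)L_0=L_0+z^{-1}\ell,\qquad g(\ell)\,g(\ell^\perp)=z^{-1}.
\end{equation}

\begin{lemma}\label{coords}
The formula $L_i=g(\ell_1)\cdots g(\ell_i)L_0$ defines a diffeomorphism
$(\CP^1)^n\to Z_n$, under which the line bundle $L_i/L_{i-1}$ is isomorphic to
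the tautological bundle $\ell_i$.
\end{lemma}

\begin{proof}
The matrix $z^{-1}g(\ell_1)\cdots g(\ell_{i-1})$ induces an isomorphism
$\C^2\to z^{-1}L_{i-1}/L_{i-1}$. It depends smoothly on
$\ell_1,\dots,\ell_{i-1}$ and takes $\ell_i$ to $L_i/L_{i-1}$. So it
trivializes the bundle $Z_i\to Z_{i-1}$, and the lemma follows by induction.
\end{proof}

We use $\ell_1,\dots,\ell_n$ as coordinates on $Z_n$.

\subsection{Stable manifolds}

\begin{proposition}\label{stable}
The stable manifold $\cY_w$ is the subset $S_w\subseteq Z_n$ on which
$\ell_j=\ell_i^\perp$ for each cup $(i,j)$ of $\m(w)$,
$\ell_i=\langle p\rangle$ for each $\up$-ray, and $\ell_i=\langle q\rangle$ for
each $\dn$-ray.
\end{proposition}

\begin{proof}
We first show that $S_w$ lies in $Y$ and is cut out of $Z_n$ by the algebraic
equations
\begin{equation}\label{eqs}
 L_j=z^{-(j-i+1)/2}L_{i-1}\ \text{ for cups }(i,j),\qquad
 L_i=L_i(w)\ \text{ for rays }i.
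\end{equation}
On $S_w$, applying \eqref{cancel} to inner cups first gives
$g(\ell_i)\cdots g(\ell_j)=z^{-(j-i+1)/2}$ for every cup. This proves the first
equation. It also shows that $L_i$ is constant on $S_w$ if $i$ is a ray or
$i=n$. The constant is $L_i(w)$, because $L_\bullet(w)$ has coordinates
$\langle p\rangle$ at the $\up$'s and $\langle q\rangle$ at the $\dn$'s, and so
lies in $S_w$. Conversely, \eqref{eqs} determines $L_j$ from its predecessors
unless $j$ is the left end of a cup. So a solution equals the point of $S_w$
which has the same coordinates at the left ends.

Next we describe $\cY^0_w$. By considering its intersection with
$\C[z^{\pm1}]p$ and its image modulo this submodule, we can write any lattice
as
\[
 L(a,b,h)=\C[z]\,z^{-a}p+\C[z]\,z^{-b}(q+hp).
\]
Here $a$ and $b$ are unique, and $h\in\C[z^{\pm1}]$ matters exactly modulo
$z^{b-a}\C[z]$. Each step of a chain $L_i=L(a_i,b_i,h_i)$ raises either $a$ or
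$b$ by one; we say it has {\bf type} $\up$ or $\dn$ accordingly. The inclusion
$L_{i-1}\subset L_i$ gives $z^{-b_{i-1}}(h_i-h_{i-1})\in z^{-a_i}\C[z]$. With
$e_i=b_i-a_i$, this reads
\begin{equation}\label{congr}
 h_i\equiv h_{i-1}\mod z^{\min(e_{i-1},e_i)}\C[z].
\end{equation}
In particular, only one step of type $\up$ leaves a given lattice. Since
$s\cdot L(a,b,h)=L(a,b,s^{-2}h)$ tends to $L(a,b,0)$, the set $\cY_w^0$
consists of the chains in $Y$ whose types spell $w$.

For such a chain we may take $h_0=h_n=0$. By \eqref{heights} and \eqref{congr},
we have $h_j\equiv h_{i-1}$ modulo $z^{e_j}\C[z]$ for a cup $(i,j)$, and
$h_i\equiv0$ modulo $z^{e_i}\C[z]$ for a ray $i$. These are the equations
\eqref{eqs}, so $\cY_w\subseteq S_w$.

Finally, take a chain in $S_w$ whose steps at the left ends of cups have type
$\dn$. By \eqref{eqs} and induction on $j$, its pairs $(a_j,b_j)$ are those of
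$w$, so it lies in $\cY_w^0$. When the coordinates at the left ends are chosen
from left to right, this condition excludes one value at each choice. Hence
$\cY_w^0$ is dense in $S_w$.
\end{proof}

\subsection{The cohomology of intersections}

\begin{definition}
Let $R=\C[t,x_1,\dots,x_n]/(x_1^2-t^2,\dots,x_n^2-t^2)$. For a non-empty set
$W$ of weights, put $\cY_W=\bigcap_{w\in W}\cY_w$, and let $R_W$ be the
quotient of $R$ by the relations
\[
 x_i=x_j\ \text{ for a cup }(i,j),\qquad
 x_i=\epsilon t\ \text{ for a ray of sign $\epsilon$ at }i,
\]
taken over all $\m(w)$ with $w\in W$. These cups generate an equivalence
relation on $\{1,\dots,n\}$, whose classes we call {\bf clusters}. A cluster is
{\bf free} if it carries none of these rays. The set $W$ is {\bf consistent} if
rays in the same cluster always have the same sign.
\end{definition}

\begin{corollary}\label{cohom}
If $W$ is inconsistent, then $\cY_W$ is empty and $tR_W=0$. If $W$ is
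consistent with $c$ free clusters, then $R_W$ is free over $\C[t]$, the
intersection $\cY_W$ is a complex manifold diffeomorphic to $(\CP^1)^c$, and
there is a ring isomorphism
\[
 R_W/tR_W\cong H^\bullet(\cY_W),\qquad x_i\mapsto(-1)^{i+1}c_1(F_i/F_{i-1}).
\]
\end{corollary}

\begin{proof}
Put $\ell_i'=\ell_i$ for odd $i$ and $\ell_i'=\ell_i^\perp$ for even $i$. As
$\ell_i\oplus\ell_i^\perp$ is a trivial bundle, the proposed image of $x_i$ is
$c_1(\ell_i')$. By Proposition~\ref{stable}, a cup imposes $\ell_i'=\ell_j'$,
and a ray imposes $\ell'_i=\langle p\rangle$ or $\langle q\rangle$ as its sign
is $+$ or $-$. Opposite signs in one cluster therefore make $\cY_W$ empty, and
they give $t=-t$ in $R_W$.

Otherwise, each free cluster contributes a factor $\CP^1$ to $\cY_W$ and a
tensor factor $\C[t,x]/(x^2-t^2)$ over $\C[t]$ to $R_W$. Every other cluster
contributes a point and $\C[t]$. The K\"unneth formula gives the isomorphism.
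Lastly, $\cY_W$ is both an algebraic subset and a smooth real submanifold of
$Z_n$. Its tangent spaces are complex at the regular points, which are dense,
and hence everywhere. So it is a complex submanifold.
\end{proof}

Under these isomorphisms, restriction to a smaller intersection is the natural
quotient map. We abbreviate $R_{\{u,v\}}$ to $R_{uv}$, and so on.

\begin{corollary}\label{components}
The irreducible components of $Y$ are the $\cY_w$ with $w$ standard.
\end{corollary}

\begin{proof}
The $\cY_w$ cover $Y$, since the types of any chain in $Y$ spell a weight. A
non-standard weight has rays of both kinds. Exchanging the letters of its last
$\up$-ray and first $\dn$-ray replaces these rays by a cup, which enlarges
$S_w$. So the standard $\cY_w$ already cover $Y$. They are distinct connected
complex manifolds of the same dimension $k$.
\end{proof}

\section{Arc algebras}\label{sec:arc}

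\subsection{Definition by surgery}
We recall the algebra $\cK=\bigoplus_{u,v}\cK_{uv}$, denoted $\cK^{n-k,k}$ in
\cite{SW12}. Let $D(u,v)$ be the diagram of circles and lines formed by placing
the mirror image of $\m(v)$ on top of $\m(u)$. An {\bf orientation} of it is a
direction on each component such that every ray points up or down as its label
prescribes. The orientations form a basis of $\cK_{uv}$, graded by the number
of clockwise cups and caps.

We have $\cK_{uv}\cK_{v'w}=0$ for $v\ne v'$. To multiply orientations of
$D(u,v)$ and $D(v,w)$, draw the first below the second and {\bf join} the
corresponding rays of $v$. Then for each cup of $\m(v)$, outer ones first,
replace the facing cap and cup by two vertical segments. The ends of lines keep
their directions, as do the components not involved. Write $1$, $X$ and $y$ for
a counter-clockwise circle, a clockwise circle and a line. Each surgery follows
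one of three rules.
\begin{itemize}
\item {\bf Merge:} $1\otimes1\mapsto1$, \ $1\otimes X\mapsto X$, \
 $X\otimes X\mapsto0$, \ $1\otimes y\mapsto y$, \ $X\otimes y\mapsto0$.
\item {\bf Split:} $1\mapsto1\otimes X+X\otimes1$, \ $X\mapsto X\otimes X$, \
 $y\mapsto X\otimes y$.
\item {\bf Reconnect:} $y\otimes y\mapsto y\otimes y$ if both ends of one line
 point up and both ends of the other point down, and $y\otimes y\mapsto0$
 otherwise.
\end{itemize}
At the end the two rows of vertices are identified, giving an element of
$\cK_{uw}$. These rules define a graded associative unital algebra
\cite[\S\S4, 6]{BS11a}. The algebra $\cH$ is the sum of the $\cK_{uv}$ with
$u,v$ standard. For $n=2k$ it is Khovanov's arc algebra.

\subsection{An isomorphism of graded vector spaces}
Record the direction of an oriented component at each vertex by $\up$ or $\dn$.
A cup or cap changes both this letter and the parity of the position, while a
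vertical segment changes neither. So \emph{the sign is constant along a
component}, and orienting a component amounts to choosing its sign.

The clusters of $\{u,v\}$ are the components of $D(u,v)$, and the free ones are
the circles. If $\{u,v\}$ is inconsistent, then $\cK_{uv}$ and
$H^\bullet(\cY_{uv})$ are thus both zero. Otherwise, write $x_C$ for the common
value in $R_{uv}$ of the variables on a component $C$. Sending an orientation
to the product of the $x_C$ over its clockwise circles gives a linear
isomorphism
\begin{equation}\label{psi}
 \Psi\colon\cK_{uv}\longrightarrow R_{uv}/tR_{uv}=H^\bullet(\cY_{uv}).
\end{equation}
This is the map of \cite[\S3.5]{SW12}: the label $X$ on a circle becomes
$c_1(F_i/F_{i-1})$ for an odd vertex $i$ of that circle.

Let $d(u,v)$ be the degree of $\Psi^{-1}(1)$. Every cup or cap is a half turn,
so a counter-clockwise circle has two more counter-clockwise arcs than
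clockwise ones. Reversing it therefore raises the degree by two. Hence $\Psi$
is a graded isomorphism onto $H^\bullet(\cY_{uv})\langle d(u,v)\rangle$.

\begin{remark}
For standard $u,v$, every line runs upwards at both ends and has total turning
zero. So $d(u,v)=k-c$, where $c$ is the number of circles. In
\cite[\S3.4]{SW12} this expression is printed for all weights. There the shift
has to be read as above, which is the only shift that makes $\Psi$ graded: for
non-standard $u=v$, the value $k-c$ would give an idempotent positive degree.
\end{remark}

\subsection{Linearity of the product}

\begin{proposition}\label{linear}
Suppose $\{u,v\}$, $\{v,w\}$ and $\{u,w\}$ are consistent. Under \eqref{psi},
the product $\cK_{uv}\times\cK_{vw}\to\cK_{uw}$ is induced modulo $t$ by an
$R$-linear map
\[
 \mu\colon R_{uv}\otimes_RR_{vw}=R_{uvw}\longrightarrow R_{uw}.
\]
\end{proposition}

\begin{proof}
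Whether a reconnection gives zero does not depend on the orientations of the
circles. If one does, take $\mu=0$. Assume now that none does.

Attach variables $x_i$ to the lower row of vertices and $x_i'$ to the upper
row, generating $R'=R\otimes_{\C[t]}R$. For each diagram $D$ in the procedure,
let $A(D)$ be the quotient of $R'$ in which all variables on a component $C$
have a common value $x_C$, and $x_C=\epsilon t$ if $C$ is a line of sign
$\epsilon$. As in \eqref{psi}, the orientations of $D$ form a basis of
$A(D)/tA(D)$. The first of these rings is $R_{uv}\otimes_{\C[t]}R_{vw}$, and
the last is $R_{uw}$, with $x_i'=x_i$.

We lift each step $D\to D'$ to an $R'$-linear map $A(D)\to A(D')$. This amounts
to choosing the image $\pi$ of $1$, which must be annihilated by the relations
of $D$.
\begin{itemize}
\item \emph{Merge or reconnect.} Take $\pi=1$. All relations of $D$ hold in
$A(D')$. For a reconnection this is because each new line has one end from each
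old line, so that all four lines have the same sign.
\item \emph{Split into $C$ and $C'$.} The only relation lost is $x_C=x_{C'}$.
Take $\pi=x_C+x_{C'}$, which is allowed since $x_C^2=t^2=x_{C'}^2$.
\item \emph{Join the rays.} The only relations lost are $x_C=\epsilon_Ct$,
where $C$ is a new circle formed from lines of sign $\epsilon_C$. Take
$\pi=\prod_C(x_C+\epsilon_Ct)$, which is allowed since $x_C^2=t^2$.
\end{itemize}
Modulo $t$ we have $x_C^2=0$ on circles and $x_C=0$ on lines, so the first two
maps reduce to the surgery rules. The third orients each new circle clockwise,
and this is correct. Indeed, the crossings of such a circle with the horizontal
line between the two diagrams alternate in direction from left to right. They
occur at rays of $v$, which read $\up\cdots\up\dn\cdots\dn$. So there are just
two crossings, upwards on the left and downwards on the right.

The composite of these maps is $R'$-linear, and each $x_i-x_i'$ annihilates its
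target. It therefore factors through $R_{uv}\otimes_RR_{vw}$.
\end{proof}

\section{Convolution algebras}\label{sec:conv}

\subsection{The twisted product}
Put $\tilde\cY=\bigsqcup_w\cY_w$, so that $\tilde H^\bullet$ is
$H^\bullet(\tilde\cY\times_Y\tilde\cY)$ with shifted grading. A class
$f\in H^\bullet(\tilde\cY\times_Y\tilde\cY\times_Y\tilde\cY)$ consists of one
class $f_{uvw}\in H^\bullet(\cY_{uvw})$ for each ordered triple. For
$\alpha\in H^\bullet(\cY_{uv})$ and $\beta\in H^\bullet(\cY_{vw})$, set
\[
 \alpha*_f\beta=
 \iota_*\bigl(f_{uvw}\cdot\alpha|_{\cY_{uvw}}\cdot\beta|_{\cY_{uvw}}\bigr),
\]
where $\iota\colon\cY_{uvw}\to\cY_{uw}$ is the inclusion and both manifolds
carry their complex orientations. Products with different middle weights are
zero.

\subsection{An isomorphism of algebras}

\begin{theorem}\label{main}
There is a unique class $f$ such that $\Psi\colon\cK\to(\tilde H^\bullet,*_f)$
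is an isomorphism of algebras. It preserves the grading and maps $\cH$ onto the
convolution algebra $H^\bullet$ of the irreducible components.
\end{theorem}

\begin{proof}
We know that $\Psi$ is a graded linear isomorphism, and
$\Psi(\cH)=H^\bullet$ by Corollary~\ref{components}. It remains to fix $u,v,w$
and to show that exactly one $f_{uvw}$ makes the two products
$H^\bullet(\cY_{uv})\times H^\bullet(\cY_{vw})\to H^\bullet(\cY_{uw})$ agree.

Suppose $\{u,v,w\}$ is inconsistent. Then $\cY_{uvw}$ is empty, so there is
nothing to choose and the convolution is zero. If one of the three pairs is
inconsistent, the arc algebra product vanishes because a factor or the target
does. Otherwise Proposition~\ref{linear} applies. By Corollary~\ref{cohom}, $t$
annihilates the source of $\mu$ and acts injectively on its target. So $\mu=0$,
and the product vanishes again.

Now suppose $\{u,v,w\}$ is consistent, and put $T=\cY_{uvw}$ and $B=\cY_{uw}$.
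By Proposition~\ref{linear} and Corollary~\ref{cohom}, the arc algebra product
is $(\alpha,\beta)\mapsto\bar\mu(\alpha|_T\cdot\beta|_T)$ for an
$H^\bullet(B)$-linear map $\bar\mu\colon H^\bullet(T)\to H^\bullet(B)$.
Poincar\'e duality on $T$ gives a unique class $f_{uvw}$ with
\begin{equation}\label{deff}
 \int_Tf_{uvw}\,\gamma=\int_B\bar\mu(\gamma)
 \qquad\text{for all }\gamma\in H^\bullet(T).
\end{equation}
For every $\eta\in H^\bullet(B)$ we then have
\[
 \int_B\bar\mu(\gamma)\,\eta=\int_B\bar\mu(\gamma\,\iota^*\eta)
 =\int_Tf_{uvw}\,\gamma\,\iota^*\eta=\int_B\iota_*(f_{uvw}\,\gamma)\,\eta .
\]
Poincar\'e duality on $B$ gives $\bar\mu(\gamma)=\iota_*(f_{uvw}\,\gamma)$, so
the products agree. Conversely, every $\gamma$ has the form $\alpha|_T$. Taking
$\beta=1$ and integrating over $B$, we see that any class which makes the
products agree satisfies \eqref{deff}.
\end{proof}

\subsection{Examples}
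Formula \eqref{deff} also computes $f$.

\begin{ex}
Let $n=2$, $u=\up\dn$ and $v=\dn\up$. Then $\cY_u$ is a point of
$\cY_v=\CP^1$, and $\int_{\cY_v}x_1=-1$. For the triple $(v,u,v)$, joining the
rays creates a circle, so $\bar\mu(1)=x_1$ and $f_{vuv}=-1$. For $(u,v,u)$ the
reconnection gives zero, so $f_{uvu}=0$.
\end{ex}

\begin{ex}
Let $n=2k$ and let $u,v,w$ be standard. The surgeries form a cobordism with one
component, of genus $g_C$ say, for each cluster $C$ of $\{u,v,w\}$. The product
is its value under the TQFT of $\C[X]/(X^2)$ \cite{Kho02}. Up to sign, both
integrals in \eqref{deff} extract the coefficient of the top monomial, so
$\int_B$ caps off the outgoing circles. Since a handle acts by $2X$, we get
$f_{uvw}=\pm\prod_C(2x_C)^{g_C}$. This is the interpretation by handles
sketched in \cite[\S4.2]{SW12}.
\end{ex}

\begin{ex}
The weights $\dn\dn\up\up\up\up$, $\up\dn\dn\up\up\up$ and
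$\up\up\dn\dn\up\up$ are consistent in pairs, but not as a triple. Their
components thus meet pairwise and have no common point. The parameter $t$ is
needed only for triples of this kind.
\end{ex}

\end{document}
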